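# A short proof of Galdi's theorem on time-periodic flow around a translating and spinning body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galdi proved existence, uniqueness and wake-like decay of regular time-periodic Navier–Stokes flow around a body that translates periodically along an axis and spins about it, for small data. We give a short proof. The linearized flow is an explicit whole-space potential, and its boundary values are matched by a Neumann series that starts from the body at rest. The wake estimate follows from a quasi-triangle inequality and the volume of a cylinder. The only result about fluids that we quote is $H^2$ regularity for the steady Stokes system.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^3$ be the complement of the closure of a bounded $C^2$ domain, and let $\mathbb T=\mathbb R/T\mathbb Z$. For a Banach space $Y$, we write $L^2(Y)$, $H^k(Y)$ and $W^{1,\infty}(Y)$ for the spaces of $Y$-valued functions on $\mathbb T$. Given $\xi\in H^2(\mathbb T)$ with mean value $\lambda\ge0$, and $\omega\in\mathbb R$, put

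$$V=\xi(t)e_1+\omega e_1\times x,\qquad Au=V\cdot\nabla u-\omega e_1\times u,\qquad L=\partial_t-\Delta-A .$$

The problem is

$$Lu+u\cdot\nabla u+\nabla p=\operatorname{div}\mathcal B,\quad \operatorname{div}u=0\ \text{ in }\Omega\times\mathbb T,\qquad u=V\ \text{ on }\partial\Omega\times\mathbb T. \tag{1}$$

Let $s(x)=|x|+x_1$ and $w(x)=(1+|x|)(1+2\lambda s(x))$. For $G=\Omega$ or $\mathbb R^3$, define

$$\begin{aligned}
\|u\|_{X(G)}&=\|u\|_{W^{1,\infty}(L^6(G))}+\|\nabla u\|_{W^{1,\infty}(L^2(G))}+\|\nabla^2u\|_{H^1(L^2(G))},\\
\|u\|_{\mathscr S}&=\|u\|_{X(\Omega)}+\|wu\|_\infty,\\
\|F\|_{\mathscr F}&=\|F\|_{H^1(L^2(\Omega))}+\|\operatorname{div}F\|_{H^1(L^2(\Omega))}+\|w^2F\|_\infty .
\end{aligned}$$

Here $\|\cdot\|_\infty$ is the supremum in space and time. These norms define a Banach space $\mathscr S$ of solenoidal vector fields and a Banach space $\mathscr F$ of tensor fields.

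**Theorem.** *There are $\varepsilon_0,c>0$, depending only on $\Omega$ and $T$, such that if*

$$\mathsf D:=\|\mathcal B\|_{\mathscr F}+\|\xi\|_{H^2(\mathbb T)}+|\omega|<\varepsilon_0,$$

*then (1) has a solution with $\|u\|_{\mathscr S}+\|\nabla p\|_{H^1(L^2(\Omega))}\le c\,\mathsf D$. Every solution $(u',p')$ with $u'\in\mathscr S$ and $\nabla p'\in L^2(L^2(\Omega))$ satisfies $u'=u$ and $\nabla p'=\nabla p$.*

This is Galdi's theorem [G1, Theorem 3.1], with two small additions. The pressure gradient has a time derivative, and uniqueness is proved without assuming that $u'$ is small.

### Earlier work

Galdi and Silvestre [GS] constructed periodic solutions for general rigid motions, without pointwise decay or uniqueness.

The proof in [G1] starts from their Galerkin approximations on expanding bounded domains. It adds higher-order energy estimates, passes to two limits, and cuts the solution off to obtain a Cauchy problem in $\mathbb R^3$. The wake estimate for that problem is quoted from [Gb, Theorem VIII.4.4]. Galdi [G2] extended this scheme to time-dependent angular velocities.

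Hishida [Hi] obtained the pointwise decay by another route, for more general motions, without body force and in a less regular class. His proof rests on the $L^q$–$L^r$ decay theory of the exterior evolution operator. See [A] for later developments, including Takahashi's gradient estimates.

### What is new

The contribution is the proof, which has three ingredients.

1. The wake weight satisfies a quasi-triangle inequality. The wake estimate, uniform in $\lambda$, then follows as in the usual composition of Riesz potentials (Lemma 1). No anisotropic convolution theory, such as [KNP], is needed.
2. All Sobolev bounds for the whole-space solution operator $K$ follow from one scalar inequality on spheres in frequency space (Lemma 2).
3. Let $K_0$ be the same operator for $V=0$. On compactly supported forces, $K-K_0$ is small and gains one more derivative than $K$ does (Lemma 3(b)). Thus the moving body is a perturbation of the body at rest, even though $A$ has an unbounded coefficient.

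We use no Galerkin approximation, expanding domains, higher-order energy estimates or exterior evolution operator. We do not treat the more general motions of [G2, Hi], and we solve the linear problem only for small $V$, which is all the theorem needs.

Some ideas are borrowed. Formula (7) for $K$ is the standard one (cf. [Hi]). The use of the boundedness of $\int_0^t(\xi-\lambda)$ and the final contraction follow [G1]. Uniqueness by Hardy's inequality is classical for steady flows [Gb].

### Conventions and quoted facts

Assume throughout that $\varepsilon:=\|\xi\|_{H^2(\mathbb T)}+|\omega|\le1$. Constants $C$ depend only on $\Omega$ and $T$. In particular $\lambda\le C$.

Fix a ball $B$ centred at $0$ and a radial $\chi\in C_c^\infty(B;[0,1])$ that equals $1$ on a concentric open ball containing $\mathbb R^3\setminus\Omega$.

On $\mathbb R^3$, let $\dot H^1=\{u\in L^6:\nabla u\in L^2\}$, with dual $\dot H^{-1}$. Let $P$ be the Leray projection, with symbol $I-k\otimes k/|k|^2$. Let $\mathcal V$ be the closure in $\dot H^1$ of the space $C^\infty_{c,\sigma}(\Omega)$ of solenoidal test fields.

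We use the Sobolev and Poincaré inequalities, Hardy's inequality $\|v/|x|\|_2\le2\|\nabla v\|_2$ on $\dot H^1$, and the standard embedding

$$H^1(L^2(\Omega))\cap L^2(H^2(\Omega))\subset L^\infty(H^1(\Omega)). \tag{2}$$

We also use steady Stokes regularity.

**(S)** *Let $v\in\mathcal V$ and $f\in L^2(\Omega)$ satisfy $(\nabla v,\nabla\psi)=(f,\psi)$ for all $\psi\in C^\infty_{c,\sigma}(\Omega)$. Then $-\Delta v+\nabla q=f$ in $\Omega$ for some $q$, and*

$$\|\nabla^2v\|_{L^2(\Omega)}+\|\nabla q\|_{L^2(\Omega)}\le C(\|f\|_2+\|\nabla v\|_2).$$

This is classical (cf. [He, Lemma 1]). For $C^2$ boundaries it follows from the local estimates in [Gb, §§IV.4–IV.5] and, near infinity, from Fourier transformation of the system for $(1-\chi)(v,q)$.

## 2. The wake estimate

Put

$$W(x)=|x|(1+2\lambda s(x)),\qquad m(x,\tau)=\big(|x+\lambda\tau e_1|^2+\tau\big)^{1/2}.$$

**Lemma 1.** *For $x\ne0$ and $\tau>0$ we have $W\le4m+8\lambda m^2$. Moreover, with an absolute constant $C$,*

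$$\int_0^\infty\frac{d\tau}{m(x,\tau)^3}\le\frac4{W(x)},\qquad \int_{\mathbb R^3}\int_0^\infty\frac{d\tau\,dy}{m(x-y,\tau)^4\,W(y)^2}\le\frac C{W(x)}. \tag{3}$$

*Proof.* Set $\beta=1+2\lambda s(x)$ and $\sigma=(|x|-\lambda\tau)/\sqrt\tau$. Then $m^2=\tau(\sigma^2+\beta)$ and $-d\sigma/d\tau\ge\frac12|x|\tau^{-3/2}$. Hence

$$\int_0^\infty m^{-3}\,d\tau\le\frac2{|x|}\int_{\mathbb R}\frac{d\sigma}{(\sigma^2+\beta)^{3/2}}=\frac4{W(x)} .$$

Let $\delta(x)$ be the distance from $x$ to the half-line $\{-te_1:t\ge0\}$. We have $\delta^2=|x|^2$ if $x_1\ge0$, and $\delta^2=s\,(|x|+|x_1|)$ if $x_1<0$. In both cases $\delta^2\le2|x|s\le4\delta^2$, so

$$|x|+\lambda\delta^2\le W\le4(|x|+\lambda\delta^2).$$

This has three consequences.

First, $\delta\le m$ and $|x|\le m+\lambda m^2$, so $W\le4m+8\lambda m^2$. Thus $m^{-1}\le8W^{-1}+4(\lambda/W)^{1/2}$, and

$$\int_0^\infty m^{-4}\,d\tau\le C\sum_{\theta\in\{0,1/2\}}\lambda^\theta W^{\theta-2}\qquad(\lambda^0:=1). \tag{4}$$

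Second, $\delta$ is subadditive, being the distance to a convex cone. Therefore

$$W(x)\le8\big(W(y)+W(x-y)\big). \tag{5}$$

Third, $\{W<r\}$ lies in the cylinder $|x_1|<r$, $x_2^2+x_3^2<\min(r^2,r/\lambda)$. So $\lambda^\theta|\{W<r\}|\le2\pi r^{3-\theta}$ for $\theta\in\{0,\frac12\}$. Summing over dyadic level sets gives

$$\begin{aligned}
\lambda^\theta\int_{W<r}W^{-\gamma}&\le Cr^{3-\theta-\gamma}&&(0\le\gamma<3-\theta),\\
\lambda^\theta\int_{W\ge r}W^{-\gamma}&\le Cr^{3-\theta-\gamma}&&(\gamma>3-\theta).
\end{aligned}\tag{6}$$

Take $r=W(x)/16$. By (5), at most one of $W(y)$ and $W(x-y)$ is less than $r$. Splitting into the three resulting cases,

$$\int W(x-y)^{\theta-2}W(y)^{-2}\,dy\le r^{\theta-2}\!\int_{W<r}\!W^{-2}+r^{-2}\!\int_{W<r}\!W^{\theta-2}+2\!\int_{W\ge r}\!W^{\theta-4}.$$

By (6), $\lambda^\theta$ times each term is at most $C/r$. With (4), this proves the second inequality in (3). ∎

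## 3. The whole space

### Norms on spheres

Let $|f|_r$ be the $L^2$ norm of the spatial Fourier transform $\hat f$ on the sphere $|k|=r$. Then $\|f\|_{\dot H^j}^2=\int_0^\infty r^{2j}|f|_r^2\,dr$. For time-dependent $f$, put $[f]_r=|f|_r+|f_t|_r$.

**Lemma 2.** *Let $\varphi(r,t)\ge0$ be $T$-periodic in $t$. If*

$$[u]_r(t)\le\int_0^\infty e^{-\tau r^2/2}\varphi(r,t-\tau)\,d\tau,$$

*then $\|u\|_{X(\mathbb R^3)}^2\le C\int_0^\infty(1+r^{-2})\Phi(r)\,dr$, where $\Phi(r)=\int_{\mathbb T}\varphi(r,t)^2\,dt$.*

*Proof.* The Minkowski and Cauchy–Schwarz inequalities give, respectively,

$$r^4\int_{\mathbb T}[u]_r^2\,dt\le4\Phi,\qquad r^2\sup_t\,[u]_r^2\le2\sum_{n\ge0}e^{-nTr^2/2}\,\Phi\le C(1+r^{-2})\Phi .$$

Integrate in $r$ and use $\dot H^1\subset L^6$. ∎

### The solution operator

Write $A=\xi\partial_1+\omega J$, where $Jf=(e_1\times x)\cdot\nabla f-e_1\times f$. The operator $J$ generates the group $f\mapsto Q_{-\theta}f(Q_\theta\,\cdot)$, where $Q_\theta$ is the rotation by $\theta$ about $e_1$. Put

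$$a(t,\tau)=\int_{t-\tau}^t\xi,\qquad M=e^{a\partial_1+\omega\tau J},\quad\text{that is,}\quad Mf(x)=Q_{-\omega\tau}f(Q_{\omega\tau}x+ae_1).$$

The operator $M$ preserves every $|\cdot|_r$ and commutes with $\Delta$, $P$, $\partial_1$ and $J$. For $f\in H^1(\dot H^{-1})$, define

$$Kf(t)=\int_0^\infty\mathcal I(t,\tau)\,d\tau,\qquad \mathcal I(t,\tau)=e^{\tau\Delta}PMf(t-\tau). \tag{7}$$

Let $K_0$ be the same operator for $V=0$, that is, with $M=I$.

We have $|\mathcal I|_r\le e^{-\tau r^2}|f(t-\tau)|_r$. By Minkowski's inequality and dominated convergence in $r$, the truncated integrals $\int_{1/N}^N\mathcal I\,d\tau$ converge in $L^2(\dot H^1)$. The estimates below hold for these truncations uniformly in $N$, and so pass to the limit.

The field $Kf$ is periodic and solenoidal. Differentiation gives

$$\partial_t\mathcal I=e^{\tau\Delta}PM\big(f_t(t-\tau)+a_t\,\partial_1f(t-\tau)\big),\qquad a_t=\xi(t)-\xi(t-\tau), \tag{8}$$

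and $L\mathcal I=-\partial_\tau\mathcal I$. Hence, in the sense of distributions,

$$LKf=Pf .$$

Since $|\xi|+|\dot\xi|\le C\varepsilon$ and $\xi-\lambda$ has mean zero,

$$|a|\le C\varepsilon\tau,\qquad|a_t|\le C\varepsilon\min(1,\tau),\qquad|a-\lambda\tau|\le C. \tag{9}$$

Let $\mathscr G$ be the subspace of $H^1(H^{-1}(\mathbb R^3))$ consisting of the forces supported in $\overline B$. Any $g\in H^{-1}$ supported in $\overline B$ satisfies

$$|\langle g,\psi\rangle|\le C\|g\|_{H^{-1}}\|\psi\|_{C^1(2B)}. \tag{10}$$

Taking $\psi=e^{-ik\cdot x}$, we obtain

$$|g|_r\le Cr\|g\|_{H^{-1}}\quad(r\le1),\qquad\text{and hence}\qquad\|g\|_{\dot H^{-1}}\le C\|g\|_{H^{-1}}. \tag{11}$$

In particular, $K$ is defined on $\mathscr G$.

**Lemma 3.** *Let $f\in H^1(L^2\cap\dot H^{-1})$, $g\in\mathscr G$ and $F\in H^1(L^2(\mathbb R^3))$. There is $\rho=\rho(\Omega,T)$ such that:*

(a) $\|Kf\|_{X(\mathbb R^3)}\le C\|f\|_{H^1(L^2\cap\dot H^{-1})}$.

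(b) $\|(K-K_0)g\|_{X(\mathbb R^3)}\le C\varepsilon^{1/8}\|g\|_{\mathscr G}$.

(c) $w\,|K(\operatorname{div}F+g)|\le C\big(\|w^2F\|_\infty+\|g\|_{\mathscr G}\big)$ *for $|x|\ge\rho$.*

*Proof.* (a) By (8) and (9),

$$[\mathcal I]_r\le C(1+r\sqrt\tau)\,e^{-\tau r^2}[f]_r(t-\tau)\le Ce^{-\tau r^2/2}[f]_r(t-\tau).$$

Apply Lemma 2 with $\varphi=C[f]_r$.

(b) Put $n(r,t)=[g]_r+\sum_j[x_jg]_r$. Multiplication by $x_j$ is bounded on $\mathscr G$. So Plancherel's theorem and (11) give

$$\int_1^\infty\!\!\int_{\mathbb T}r^{-2}n^2\,dt\,dr\le C\|g\|_{\mathscr G}^2,\qquad\int_{\mathbb T}n^2\,dt\le Cr^2\|g\|_{\mathscr G}^2\quad(r\le1). \tag{12}$$

By (7) and (8), $[(K-K_0)g]_r(t)\le\int_0^\infty e^{-\tau r^2}Z\,d\tau$, where

$$Z=|(M-I)g|_r+|(M-I)g_t|_r+|a_t|\,r\,|g|_r .$$

Here and in the bounds for $Z$, the functions $g$, $g_t$ and $n$ are evaluated at time $t-\tau$. Translations and rotations are isometries for $|\cdot|_r$, so

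$$|(M-I)g|_r\le\min\big(2|g|_r,\ |a|\,r\,|g|_r+|\omega|\,\tau\,|Jg|_r\big),$$

and likewise for $g_t$. Also $Jg=\sum_j\partial_j\big((e_1\times x)_j\,g\big)-e_1\times g$, whence $[Jg]_r\le C(1+r)n$. With (9), this yields

$$Z\le C\varepsilon\tau r\,n\quad(r\ge1),\qquad Z\le C\min(1,\varepsilon\tau)\,n\le C(\varepsilon\tau)^{1/8}n\quad(r<1).$$

Since $\tau^\gamma e^{-\tau r^2/2}\le Cr^{-2\gamma}$ for $\gamma=1$ and $\gamma=\frac18$, Lemma 2 applies with

$$\varphi=C\varepsilon\,r^{-1}n\quad(r\ge1),\qquad\varphi=C\varepsilon^{1/8}r^{-1/4}n\quad(r<1).$$

By (12), it bounds $\|(K-K_0)g\|^2_{X(\mathbb R^3)}$ by $C\big(\varepsilon^2+\varepsilon^{1/4}\int_0^1r^{-1/2}dr\big)\|g\|_{\mathscr G}^2$.

(c) Let $H_\tau$ be the heat kernel. The kernel of $e^{\tau\Delta}P$ is $\Gamma_\tau=H_\tau I+\int_\tau^\infty\nabla^2H_\sigma\,d\sigma$. The Gaussian bounds $|\nabla^jH_\sigma(x)|\le C(|x|^2+\sigma)^{-(3+j)/2}$ therefore give Oseen's estimate

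$$|\nabla^j\Gamma_\tau(x+\lambda\tau e_1)|\le C\,m(x,\tau)^{-3-j}\qquad(j=0,1).$$

Write $Q=Q_{\omega\tau}$ and $b=(a-\lambda\tau)e_1$, so that $|b|\le C$. For any force $f$, the integrand in (7) has modulus

$$\big|\big(\Gamma_\tau*f(t-\tau)\big)(Qx+b+\lambda\tau e_1)\big| .$$

Both $m$ and $w$ are invariant under $Q$. Moreover $w(Qy+b)\ge w(y)/C$, because $s$ is Lipschitz and $\lambda\le C$.

For $f=\operatorname{div}F$, move the derivative onto $\Gamma_\tau$ and write the integration variable as $Qy+b$. This gives

$$|\mathcal I|\le C\|w^2F\|_\infty\int m(x-y,\tau)^{-4}\,W(y)^{-2}\,dy .$$

For $f=g$, note that $|x|\le4m+8\lambda m^2$ by Lemma 1. So we can choose $\rho\ge1$ such that

$$m(Qx+b-y,\tau)\ge m(x,\tau)-C\ge\tfrac12m(x,\tau)\ge1$$

for all $|x|\ge\rho$, $y\in2B$ and $\tau>0$. Then (10) gives $|\mathcal I|\le C\|g\|_{\mathscr G}\,m(x,\tau)^{-3}$.

Integrate both bounds in $\tau$. Now use (3) and the inequality $w\le2W$, valid for $|x|\ge1$. ∎

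## 4. The boundary condition

We represent boundary values by elements of the Banach space

$$E=\{h\in H^1(H^2(B))\cap H^2(L^2(B)):\operatorname{div}h=0\}.$$

Note that $\|V\|_E\le C\varepsilon$. We first treat the case $A=0$.

**Lemma 4.** *There is a linear map $E\ni h\mapsto(g,q)$, with $g\in\mathscr G$, such that $z=K_0g$ satisfies*

$$z_t-\Delta z+\nabla q=0\ \text{ in }\Omega,\qquad z=h\ \text{ on }\partial\Omega,$$

$$\|g\|_{\mathscr G}+\|z\|_{H^1(\dot H^1)}+\|z\|_{X(\Omega)}+\|\nabla q\|_{H^1(L^2(\Omega))}\le C\|h\|_E .$$

*Proof.* *Extension.* Poincaré's potential $\Psi(x)=\int_0^1\theta\,h(\theta x)\times x\,d\theta$ satisfies

$$\operatorname{curl}\Psi=\int_0^1\partial_\theta\big(\theta^2h(\theta x)\big)\,d\theta=h .$$

The map $h\mapsto\Psi$ is bounded on $H^j(B)$ for $j=0,2$, because $\|h(\theta\,\cdot)\|_{H^j(B)}\le\theta^{-3/2}\|h\|_{H^j(B)}$. Put

$$h^\circ=\operatorname{curl}(\chi\Psi)=\chi h+\nabla\chi\times\Psi .$$

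This field is solenoidal, has compact support in $B$, equals $h$ near $\partial\Omega$, and satisfies $\|h^\circ\|_E\le C\|h\|_E$.

*Fourier series in time.* Expand $\phi=\Delta h^\circ-h^\circ_t\in H^1(L^2)$ as $\sum_\nu\phi_\nu e^{i\nu t}$, with $\nu\in\frac{2\pi}T\mathbb Z$. Since $\phi_\nu$ is supported in $B$, we have $|(\phi_\nu,\psi)|\le C\|\phi_\nu\|_2\|\nabla\psi\|_2$ for $\psi\in\mathcal V$. The Lax–Milgram lemma, in $\mathcal V$ if $\nu=0$ and in $\mathcal V\cap L^2$ otherwise, gives a unique $v_\nu$ with

$$i\nu(v_\nu,\psi)+(\nabla v_\nu,\nabla\psi)=(\phi_\nu,\psi)$$

for all $\psi$ in that space.

Take $\psi=v_\nu$. The real part gives $\|\nabla v_\nu\|_2\le C\|\phi_\nu\|_2$, and the imaginary part gives $\|\nu v_\nu\|_2\le\|\phi_\nu\|_2$. By (S), there is an associated pressure $q_\nu$ with

$$\|\nabla^2v_\nu\|_{L^2(\Omega)}+\|\nabla q_\nu\|_{L^2(\Omega)}\le C\|\phi_\nu\|_2 .$$

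Normalize $q_\nu$ to have mean zero on (each component of) $\Omega\cap B$. Set

$$z=h^\circ+\sum_\nu v_\nu e^{i\nu t},\qquad q=\sum_\nu q_\nu e^{i\nu t}.$$

By Parseval's identity and Poincaré's inequality,

$$z_t,\nabla z\in H^1(L^2(\mathbb R^3)),\qquad\nabla^2z,\nabla q\in H^1(L^2(\Omega)),\qquad q\in H^1(L^2(\Omega\cap B)),$$

with norms at most $C\|h\|_E$. Applying (2) to $z_t$, and using Sobolev's inequality, we get the bound in $X(\Omega)$.

*The force.* Extend $q$ by zero, and define the distribution $g=z_t-\Delta z+\nabla q$ on $\mathbb R^3\times\mathbb T$. It vanishes in $\Omega$. So $g=\chi g$, and the bounds above give $\|g\|_{\mathscr G}\le C\|h\|_E$.

Since $z$ is solenoidal, $Pg=z_t-\Delta z$. Thus $z-K_0g\in L^2(\dot H^1)$ is a periodic solution of the heat equation. Its space-time Fourier transform is a function annihilated by $i\nu+|k|^2$, so $z=K_0g$. ∎

We now replace $K_0$ by $K$ and correct the resulting small error.

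**Proposition 5.** *There is $\varepsilon_1(\Omega,T)>0$ such that, for $\varepsilon\le\varepsilon_1$, there is a linear map $\mathscr F\times E\ni(F,h_*)\mapsto(u,\nabla p)$ with*

$$Lu+\nabla p=\operatorname{div}F,\quad\operatorname{div}u=0\ \text{ in }\Omega,\qquad u=h_*\ \text{ on }\partial\Omega,$$

$$\|u\|_{\mathscr S}+\|\nabla p\|_{H^1(L^2(\Omega))}\le C(\|F\|_{\mathscr F}+\|h_*\|_E).$$

*Proof.* On the bounded set $B$ we have $\|Av\|_{H^1(L^2(B))}\le C\varepsilon\|v\|_{H^1(\dot H^1)}$. For solenoidal $v$, the identity $v_t=Lv+\Delta v+Av$ therefore gives

$$\|v\|_E\le C\big(\|v\|_{X(\mathbb R^3)}+\|Lv\|_{H^1(L^2(B))}\big). \tag{13}$$

*The error operator.* For $h\in E$, take $g,q,z$ from Lemma 4 and put $\zeta=(K-K_0)g$. Then

$$Kg=z+\zeta,\qquad L\zeta=Pg-Lz=Az .$$

By (13) and Lemma 3(b), the linear operator $\mathcal Rh=\zeta|_B$ satisfies $\|\mathcal Rh\|_E\le C\varepsilon^{1/8}\|h\|_E$. Choose $\varepsilon_1$ so that $\|\mathcal R\|\le\frac12$. Then $I+\mathcal R$ is invertible on $E$, and its inverse has norm at most $2$.

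*The body force.* Let $f$ be the extension of $\operatorname{div}F$ by zero. Then

$$f=\operatorname{div}\big((1-\chi)F\big)+g',\qquad g'=1_\Omega\operatorname{div}(\chi F).$$

Clearly $\|g'\|_{\mathscr G}\le C\|F\|_{\mathscr F}$, so (11) gives $\|f\|_{H^1(L^2\cap\dot H^{-1})}\le C\|F\|_{\mathscr F}$. By Lemma 3(a) and (13),

$$\|Kf\|_{X(\mathbb R^3)}+\|Kf\|_E\le C\|F\|_{\mathscr F}.$$

*The solution.* Choose $h=(I+\mathcal R)^{-1}(h_*-Kf|_B)$. With the corresponding $g,q,z,\zeta$, set

$$u=K(f+g)=Kf+z+\zeta,\qquad\nabla p=(I-P)f+\nabla q .$$

On $\partial\Omega$ we have $u=Kf+h+\mathcal Rh=h_*$. In $\Omega$ we have

$$Lu=Pf+z_t-\Delta z=f-\nabla p .$$

Lemmas 3(a), 3(b) and 4 bound $\|u\|_{X(\Omega)}$ and $\|\nabla p\|_{H^1(L^2(\Omega))}$. Lemma 3(c), applied to $(1-\chi)F$ and $g'+g$, bounds $w|u|$ for $|x|\ge\rho$. On the rest of $\Omega$ we have $w\le C$, and $|u|\le C\|u\|_{X(\Omega)}$ by the embedding $H^1(H^2)\subset L^\infty$ on bounded parts of $\Omega$. ∎

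## 5. Proof of the theorem

### Existence

For $u,v\in\mathscr S$ we have $\operatorname{div}(u\otimes v)=u\cdot\nabla v$. We claim that

$$\|u\otimes v\|_{\mathscr F}\le C\|u\|_{\mathscr S}\|v\|_{\mathscr S}. \tag{14}$$

The weighted bound is immediate, and it implies the $L^2$ bound because $w^{-2}\le(1+|x|)^{-2}\in L^2$. Hardy's inequality, applied to $(1-\chi)u_t$, gives

$$\|u_t\otimes v\|_2\le\|u_t/w\|_2\|wv\|_\infty\le C(\|u_t\|_6+\|\nabla u_t\|_2)\|wv\|_\infty,$$

and likewise for $u\otimes v_t$. Finally,

$$\|u\cdot\nabla v\|_2+\|(u\cdot\nabla v)_t\|_2\le\|u\|_\infty(\|\nabla v\|_2+\|\nabla v_t\|_2)+\|u_t\|_6\|\nabla v\|_3,$$

where $\|\nabla v\|_3\le C\|\nabla v\|_{H^1(\Omega)}$. Taking $L^2$ norms in time proves (14).

Let $\mathsf D\le\varepsilon_1$. Let $\mathcal N(u)$ be the velocity given by Proposition 5 for $(F,h_*)=(\mathcal B-u\otimes u,\,V)$. By linearity and (14), there is $C_*=C_*(\Omega,T)$ with

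$$\|\mathcal N(u)\|_{\mathscr S}\le C_*(\mathsf D+\|u\|_{\mathscr S}^2),$$

$$\|\mathcal N(u)-\mathcal N(v)\|_{\mathscr S}\le C_*(\|u\|_{\mathscr S}+\|v\|_{\mathscr S})\|u-v\|_{\mathscr S}.$$

If $4C_*^2\mathsf D<1$, then $\mathcal N$ is a contraction of the closed ball of radius $2C_*\mathsf D$ in $\mathscr S$. Its fixed point solves (1), and Proposition 5 bounds the pressure. We take $\varepsilon_0$ so small that, in addition, $\|wu\|_\infty\le\frac14$.

### Uniqueness

Let $(u',p')$ be as in the theorem. Constants may now depend on this solution. Put $v=u'-u$ and $\pi=p'-p$. Normalize $\pi$ as in Lemma 4, and extend $v$ and $\pi$ by zero. In $\Omega$,

$$Lv+\nabla\pi+\operatorname{div}F=0,\qquad F=u'\otimes v+v\otimes u\in L^2(L^2). \tag{15}$$

*The pressure.* As a distribution on $\mathbb R^3\times\mathbb T$, the left side of (15) is some $g\in L^2(H^{-1})$ supported in $\mathbb R^3\setminus\Omega$. Also $\nabla\pi\in L^2(H^{-1})$, and $Lv$ is solenoidal. Hence, by (11),

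$$\nabla\pi=(I-P)(g-\operatorname{div}F)\in L^2(\dot H^{-1}).$$

After subtracting a function of time, we may therefore assume that $\pi\in L^2(L^2)$.

*The energy identity.* Let $\alpha(t)=\int_0^t(\xi-\lambda)$, which is periodic, and put $\eta=\chi\big((x+\alpha(t)e_1)/R\big)$. Since $\chi$ is radial, $(\partial_t-V\cdot\nabla)\eta=-\lambda\partial_1\eta$. Multiply (15) by $\eta v$ and integrate by parts over $\Omega\times\mathbb T$:

$$\begin{aligned}
\iint\eta\big(|\nabla v|^2-(v\cdot\nabla v)\cdot u\big)
={}&\iint\Big(\tfrac12|v|^2(\Delta\eta+u'\cdot\nabla\eta)+(\pi+u\cdot v)\,v\cdot\nabla\eta\Big)\\
&-\frac\lambda2\iint|v|^2\,\partial_1\eta .
\end{aligned}$$

For large $R$, the gradient $\nabla\eta$ is supported in $R/C\le|x|\le CR$, where $|u|+|u'|\le C/R$. So the first integral on the right is $O(R^{-1})+O(R^{-1/2})\|\pi\|_{L^2(L^2)}$.

The last term vanishes if $\lambda=0$. If $\lambda>0$, use $|v|\le C/w$ and substitute $x=Ry$. The term is then bounded by

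$$C\int_{1/C\le|y|\le C}\big(1+2\lambda R\,s(y)\big)^{-2}\,dy,$$

which tends to $0$ by dominated convergence.

Letting $R\to\infty$ and using Hardy's inequality, we obtain

$$\iint|\nabla v|^2\le\|wu\|_\infty\iint\frac{|v|}{|x|}\,|\nabla v|\le\frac12\iint|\nabla v|^2 .$$

Thus $v=0$, and (15) gives $\nabla p'=\nabla p$. ∎
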